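\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Pst}{\mathbb{P}_{st}}
\newcommand{\Est}{\mathbb{E}_{st}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\faceA}{\tikz[baseline=1.4ex,scale=0.6]{\draw[gray] (0,0) rectangle (1,1);
\draw[thick] (0.5,0) arc (0:90:0.5); \draw[thick] (0.5,1) arc (180:270:0.5);}}
\newcommand{\faceB}{\tikz[baseline=1.4ex,scale=0.6]{\draw[gray] (0,0) rectangle (1,1);
\draw[thick] (0.5,0) arc (180:90:0.5); \draw[thick] (0.5,1) arc (0:-90:0.5);}}

\title{Laws of large numbers in the Raise and Peel model\\ without the Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Povolotsky's exact laws of large numbers for the two avalanche currents of the periodic Raise and Peel model. A single identity for two faces of the dense loop model yields a set of relations for an eigenvalue of its transfer matrix. To first order at the stochastic point these relations are linear, and both currents are found by evaluating one polynomial at three points. The proof needs no spin chain, Bethe ansatz, T-Q equation or hypergeometric summation.
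\end{abstract}

\section{Introduction}

The Raise and Peel model (RPM) of de Gier, Nienhuis, Pearce and Rittenberg \cite{GNPR} describes an interface that grows by single tiles and loses material in avalanches. It is the continuous time version of the O(1) dense loop model, and many of its stationary averages are simple rational functions of the system size. For periodic boundary conditions, such formulas were conjectured for the mean number of peaks, see \cite{MNGB}, and for the probability of a single nest \cite{G}. These two averages govern the two avalanche currents, the number of tiles removed and the number of global avalanches, whose large deviations were studied by Povolotsky, Pyatov and Rittenberg \cite{PPR}.

Povolotsky \cite{P19} obtained the exact laws of large numbers for both currents, and with them the two conjectures. He writes the currents as derivatives of the largest eigenvalue of a deformed generator and maps this generator to a twisted XXZ chain. The Bethe equations of the chain become Baxter's T-Q equation, whose ground state solution at the stochastic point is that of Fridkin, Stroganov and Zagier \cite{FSZ1,FSZ2}. A Wronskian relation then expresses the currents through twelve special values of two polynomials and their derivatives. These are computed from the Chu--Vandermonde identity and three recurrences produced by Zeilberger's algorithm. The T-Q technique had been applied earlier to spin correlations \cite{S01}, and was applied later to loop densities \cite{P21}.

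A different line of work starts from integral formulas for solutions of the quantum Knizhnik--Zamolodchikov equation \cite{FZ,R,ABC}. Among other results it gives the probability that two neighbouring points are linked, regardless of the way the link goes round the cylinder. This is one linear combination of the two averages needed here.

The present paper proves the theorem of \cite{P19} in full by a shorter route. We keep from \cite{PPR,P19} the balance of tiles and the idea of differentiating an eigenvalue, but stay in the loop picture. There the transfer matrix eigenvalue attached to the Perron--Frobenius vector is a palindromic polynomial. It has a known value at one point and obeys an inversion relation. At the stochastic point it equals $(1+x)^L$ by conservation of probability, so no ground state has to be identified. Its first variation solves a linear system which is triangular in a suitable basis, and only the first three rows are needed.

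The properties of the transfer matrix that we use are known. Inversion relations go back to Stroganov \cite{S79} and Baxter \cite{B}, and their finite size form for loop models is contained in the fusion hierarchy of \cite{MPR}. The special value is the braid limit, see \cite{K,MPR,IM}, and the telescoping proof of commutation follows Sutherland \cite{Su}. Describing an eigenvalue by relations of this kind is also the starting point of \cite{CYSW}. The threefold symmetry in Section 4 is the one that underlies \cite{FSZ1,FSZ2}. What we add is the direct solution of the linearized relations. Everything used about the transfer matrix is proved below, so the proof relies only on the Perron--Frobenius theorem and textbook facts about finite Markov chains.

Section 2 describes the model, states the theorem and reduces it to two stationary averages. Section 3 derives the relations for the eigenvalue. Section 4 linearizes and solves them, and Section 5 contains closing remarks.

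\section{The model and the main result}

\subsection{Heights and links}

Let $L=2N\ge2$. A stable configuration is an $L$-periodic sequence of integer heights $h=(h_i)_{i\in\mathbb Z}$ with
\[
|h_i-h_{i-1}|=1,\qquad h_i\equiv i \pmod 2,\qquad \min h\in\{0,1\}.
\]
Denote the set of these by $\Omega$. The substrate is the configuration with all heights in $\{0,1\}$, and a tile adds $2$ to the height at its position. Tiles arrive at the positions $i\in\mathbb Z/L\mathbb Z$ according to independent Poisson processes of rate one, with the following effects.
\begin{itemize}
\item At a \emph{peak} (local maximum) the tile is reflected and $h$ is unchanged.
\item At a \emph{valley} (local minimum) $h_i$ increases by $2$. If now $\min h=2$, a \emph{global avalanche} lowers all heights by $2$, removing $L$ tiles.
\item On a \emph{slope}, let $j$ be the first position in the uphill direction with $h_j=h_i$. A \emph{local avalanche} removes the arriving tile and one tile at each position strictly between $i$ and $j$.
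\end{itemize}
Call $h_i-h_{i-1}$ the $i$-th step. The steps determine $h$, and every periodic sequence with $N$ up and $N$ down steps per period occurs. A move at a valley turns (down, up) into (up, down). These are the jumps of the totally asymmetric exclusion process on a ring, so the chain is irreducible. We write $\Pst$ and $\Est$ for its stationary law and expectation.

Read up steps as opening brackets and down steps as closing brackets, and join matching brackets by links drawn below the line. This identifies $\Omega$ with the $L$-periodic non-crossing pairings of $\mathbb Z$. Equivalently, these are the \emph{link patterns} on a half-infinite cylinder with $L$ points on its upper boundary. A link $(i,i+1)$ will be called short.

The Temperley--Lieb generator $e_i$ is the diagram on a band around the cylinder that has a short link $(i,i+1)$ on each of its two boundaries and vertical lines elsewhere. A tile arriving at $i$ acts by placing $e_i$ on top of the pattern and erasing any closed loop. To check this well known fact, consider the steps $i$ and $i+1$.
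\begin{itemize}
\item (Up, down). The short link $(i,i+1)$ closes into a contractible loop and the pattern is unchanged.
\item (Down, up). The links $(k,i)$ and $(i+1,l)$ become $(i,i+1)$ and $(k,l)$, which exchanges the steps $i$ and $i+1$. The exception is $l=i+L$, when the two links coincide on the cylinder. The two steps are again exchanged, and a non-contractible loop is closed. This happens exactly when $i$ is the only position modulo $L$ at which $h$ attains its minimum.
\item (Up, up). The links $(i,l)$ and $(i+1,j)$ become $(i,i+1)$ and $(j,l)$. This exchanges the steps $i+1$ and $j$, which is the local avalanche. No loop is closed. The case (down, down) is the mirror image.
\end{itemize}

\subsection{Stationary averages and avalanche currents}

Let $n^{\triangle}(h)$ be the number of peaks per period, and let $\Omega_\circ$ be the set of configurations whose minimum is attained once per period. We shall prove that
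\begin{equation}\label{averages}
\Est\, n^{\triangle}=\frac{3N^3}{L^2-1},\qquad \Pst(\Omega_\circ)=\frac{3N}{L^2-1}.
\end{equation}
These formulas imply the main result. Let $\cN_t^{\lozenge}$ be the number of tiles removed by avalanches, and $\cN_t^{\circlearrowleft}$ the number of global avalanches, up to time $t$.

\begin{thm}[Povolotsky \cite{P19}]\label{main}
For every even $L\ge2$ and every initial configuration, almost surely
\[
\lim_{t\to\infty}\frac{\cN_t^{\lozenge}}{t}=L\cdot\frac{5L^2-8}{8(L^2-1)},
\qquad
\lim_{t\to\infty}\frac{\cN_t^{\circlearrowleft}}{t}=\frac34\,\frac{L}{L^2-1}.
\]
\end{thm}

To deduce the theorem from \eqref{averages}, let $\cN_t$, $\cN_t^{\triangle}$ and $\cN_t^{\circ}$ count all arrivals, arrivals at a peak and arrivals at a unique minimum. Record at each arrival the configuration just before it and the position of the tile. These pairs form an irreducible finite Markov chain, whose stationary law is the product of $\Pst$ and the uniform law. By the ergodic theorem for this chain and the law of large numbers for the Poisson process, almost surely
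\[
\cN_t/t\to L,\qquad \cN_t^{\triangle}/t\to\Est\,n^{\triangle},\qquad \cN_t^{\circ}/t\to\Pst(\Omega_\circ).
\]

Each tile that has arrived was reflected, was removed by an avalanche, or is still present. The number of tiles present is bounded, so $\cN_t^{\lozenge}=\cN_t-\cN_t^{\triangle}+O(1)$. The first limit is therefore $L-3L^3/(8(L^2-1))$, as stated.

For the second limit, observe that $\min h$ changes only when a tile arrives at a unique minimum. Indeed, a local avalanche started at $i$ leaves the heights that it changes at least $h_i-1$, and this is the height of the downhill neighbour of $i$. Arrivals at a unique minimum thus alternate between raising $\min h$ from $0$ to $1$ and returning it to $0$ by a global avalanche. Hence $\cN_t^{\circlearrowleft}=\frac12\cN_t^{\circ}+O(1)$, which gives the second limit.

It remains to prove \eqref{averages}.

\section{RPM and the loop transfer matrix}

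Let $e_i$ act on the vector space with basis $\Omega$, with a factor $\alpha>0$ for each non-contractible loop erased and a factor $\beta>0$ for each contractible one. Put
\[
H=e_1+\dots+e_L.
\]
This matrix is non-negative and irreducible. By the Perron--Frobenius theorem its largest eigenvalue $\lambda$ is simple and has a positive eigenvector $\psi$, which we normalize by $\sum_h\psi_h=1$. Since $\lambda$ is simple, $\lambda$ and $\psi$ are analytic in $(\alpha,\beta)$. At the \emph{stochastic point} $\alpha=\beta=1$ the matrix $H-L$ is the forward generator of the RPM, so $\psi=\Pst$ there. Summing the coordinates of $H\psi=\lambda\psi$ gives
\begin{equation}\label{lambda}
\lambda-L=(\alpha-1)\sum_{h\in\Omega_\circ}\psi_h+(\beta-1)\sum_{h\in\Omega}n^{\triangle}(h)\,\psi_h .
\end{equation}
The averages in \eqref{averages} are thus the partial derivatives of $\lambda$ at the stochastic point.

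\subsection{The transfer matrix and a local identity}

Consider the two square faces
\[
A=\faceA\ ,\qquad B=\faceB\ .
\]
The face $A$ joins bottom to left and top to right, and $B$ joins bottom to right and top to left. They are exchanged by a quarter turn, and by reflection in a horizontal or a vertical line. Diagrams built from linear combinations of faces are expanded multilinearly, and a word such as $AB$ denotes faces glued side by side.

The transfer matrix $T(x)$ places on top of a link pattern a ring of $L$ faces, each equal to $A+xB$. Loops are weighted as above.

All we need about $T(x)$ comes from one computation. Glue two faces side by side and join their bottom ends by a short link. Four ends stay free, and they admit two planar pairings. In the first, $U$, the left and right ends are each joined to the nearer top end. In the second, $V$, the left end is joined to the right end and the two top ends are joined to each other. Following the lines, the words $AA$, $BB$, $BA$, $AB$ give $U$, $U$, $\beta U$, $V$ respectively. Hence
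\begin{equation}\label{local}
(rA+sB)(r'A+s'B)\ \text{ above a short link}\quad=\quad(rr'+ss'+\beta sr')\,U+rs'\,V .
\end{equation}
For two faces $A+xB$ the right side is $d\,U+xV$, where $d=1+\beta x+x^2$. It is the same for two faces $B+xA$.

\subsection{Relations for the eigenvalue}

\begin{lem}\label{relations}
There is a polynomial $\Lambda(x)$ of degree $L$, with coefficients analytic in $(\alpha,\beta)$, such that $T(x)\psi=\Lambda(x)\psi$. It satisfies
\begin{align}
\Lambda(x)&=1+\lambda x+O(x^2),\qquad \Lambda(x)=x^L\Lambda(1/x),\label{sym}\\
\Lambda(x)&=\alpha x^N\qquad\text{if }\ 1+\beta x+x^2=0,\label{braid}\\
\Lambda(x)\Lambda(\bar x)&=1+O(x^L),\qquad\text{where }\ \bar x=-\frac{x}{1+\beta x}.\label{inv}
\end{align}
\end{lem}

Here and below, $O(x^k)$ denotes a power series in $x$ with no terms of degree less than $k$.

\begin{proof}
\emph{Commutation.} The diagrams of $T(x)e_i$ and $e_iT(x)$ agree outside the positions $i,i+1$. Let $W$ be the diagram $V$ with a short link added on its lower boundary, and note that adding such a link to $U$ gives $BA$. By \eqref{local}, $T(x)e_i$ has $d\,BA+xW$ at these two positions. By the same identity reflected in a horizontal line, $e_iT(x)$ has $d\,AB+xW$ there. Since
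\[
BA-AB=B(A+xB)-(A+xB)B,
\]
we obtain $T(x)e_i-e_iT(x)=d\,(T_i-T_{i+1})$, where $T_i$ is the ring with $B$ at position $i$ and $A+xB$ elsewhere. The sum over $i$ vanishes, so $T(x)$ commutes with $H$. As $\lambda$ is simple, $\psi$ is an eigenvector of $T(x)$. The eigenvalue $\Lambda(x)$ is the sum of the coordinates of $T(x)\psi$, so it is a polynomial of degree at most $L$ with analytic coefficients.

\emph{Proof of \eqref{sym}.} Rotations and left-right reflections of the cylinder permute $\Omega$ and commute with $H$, so they fix $\psi$. The ring of faces $A$ is the rotation $S\colon i\mapsto i-1$, and changing its $i$-th face to $B$ gives $Se_i$. Thus $T(x)=S(1+xH)+O(x^2)$, which is the first claim. The ring $\overline T(x)$ of faces $B+xA$ is the mirror image of $T(x)$, so
\begin{equation}\label{mirror}
\overline T(x)\psi=\Lambda(x)\psi .
\end{equation}
The second claim follows because $\overline T(x)=x^LT(1/x)$.

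\emph{Proof of \eqref{braid}.} Let $d=0$ and apply $T(x)$ to any link pattern. The pattern has a short link. By \eqref{local}, this link and the two faces above it can be replaced by $xV$, that is, by $x$ times a horizontal line with a copy of the link above it. Apart from this copy, what remains is a ring of $L-2$ faces on top of the pattern with that link deleted. After $N$ such steps the whole pattern has been copied above the horizontal line, which has become a non-contractible loop. So $T(x)$ is $\alpha x^N$ times the identity.

\emph{Proof of \eqref{inv}.} The product $\overline T(\bar x)T(x)$ is a ring of $L$ equal columns $K$, each consisting of $B+\bar xA$ above $A+xB$. Write $K=K_0+D$, where $K_0$ is $B$ above $A$ and $D=O(x)$. Turn \eqref{local} clockwise by a quarter and take $(r,s,r',s')=(1,\bar x,x,1)$. It shows that $K$ with its two left ends joined equals
\[
(x+\bar x+\beta x\bar x)\,U+V=V,
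\]
with $U$ and $V$ turned likewise. The result does not depend on $x$, so $D$ with its two left ends joined is zero. But $K_0$ joins its own two right ends to each other, whence $K_0D=0$.

Now expand the ring of columns $K_0+D$. In a cyclic word that contains both letters, some $K_0$ is followed by $D$, so only the two constant words survive. The ring of columns $K_0$ is $S^{-1}S=1$, and the ring of columns $D$ is $O(x^L)$. Applying the product to $\psi$ and using \eqref{mirror} gives \eqref{inv}.
\end{proof}

\section{Solution at the stochastic point}

The polynomials $x^m(1+x)^{L-2m}$, $0\le m\le N$, form a basis of the polynomials with the symmetry in \eqref{sym}. We can therefore write
\[
\Lambda(x)=(1+x)^L\,\tau\bigl(y(x)\bigr),\qquad y(x)=\frac{x}{(1+x)^2},
\]
with a polynomial $\tau$ of degree at most $N$. At a root of $1+\beta x+x^2$ we have $y(x)=1/(2-\beta)$. Also $(1+x)(1+\bar x)=1-(\beta-1)x\bar x$. For $\beta$ near $1$, Lemma \ref{relations} thus becomes
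\begin{gather}
\tau(0)=1,\qquad \tau'(0)=\lambda-L,\qquad \tau\Bigl(\frac1{2-\beta}\Bigr)=\frac{\alpha}{(2-\beta)^N},\label{tau1}\\
\bigl(1-(\beta-1)x\bar x\bigr)^L\,\tau\bigl(y(x)\bigr)\,\tau\bigl(y(\bar x)\bigr)=1+O(x^L).\label{tau2}
\end{gather}
At the stochastic point every column of the matrix $T(x)$ sums to $(1+x)^L$, so $\tau$ is identically $1$ there.

\subsection{Taking the derivatives}

Fix real $a,b$, put $\alpha=1+a\varepsilon$ and $\beta=1+b\varepsilon$, and let
\[
F(y)=\frac{\partial\tau(y)}{\partial\varepsilon}\bigg|_{\varepsilon=0}.
\]
This is a polynomial of degree at most $N$. We differentiate \eqref{tau1} and \eqref{tau2} at $\varepsilon=0$, the latter coefficient by coefficient. The dependence of the arguments of $\tau$ on $\varepsilon$ contributes nothing, because $\tau$ is constant at $\varepsilon=0$. Using \eqref{lambda}, we find
\begin{gather}
F(0)=0,\qquad F'(0)=a\,\Pst(\Omega_\circ)+b\,\Est\,n^{\triangle},\qquad F(1)=a+Nb,\label{F1}\\
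F(y_1)+F(y_2)=Lb\,w+O(x^L),\label{F2}
\end{gather}
where now $\bar x=-x/(1+x)$ and
\[
y_1=y(x)=\frac{x}{(1+x)^2},\qquad y_2=y(\bar x)=-x(1+x),\qquad w=x\bar x=-\frac{x^2}{1+x}.
\]

We have to express $F'(0)$ through $F(1)$ and $b$. To this end we complete the left side of \eqref{F2} to a sum over the roots of a cubic. Put $y_3=1/w$. Then
\[
y_1y_2y_3=1,\qquad \frac1{y_1}+\frac1{y_2}+\frac1{y_3}=\frac{(1+x)^3-1-x^3}{x(1+x)}=3 .
\]
Hence $y_1,y_2,y_3$ are the roots of $(Y-1)^3+zY^2$ for some $z$, and substituting $Y=1/w$ gives $z=(w-1)^3/w$.

For arbitrary $z$, let $G(z)$ be the sum of the values of $F$ at the three roots of this cubic. Their elementary symmetric functions are $3-z$, $3$ and $1$. By Newton's identities, $G$ is a polynomial of degree at most $N$. At $z=0$ all three roots equal $1$, so
\begin{equation}\label{G0}
G(0)=3F(1)=3(a+Nb).
\end{equation}
Since $w$ has a double zero at $x=0$, a Laurent polynomial in $w$ that is $O(x^{2N})$ is $O(w^N)$. Adding $F(y_3)$ to both sides of \eqref{F2} therefore gives
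\begin{equation}\label{Gw}
G\Bigl(\frac{(w-1)^3}{w}\Bigr)=F\Bigl(\frac1w\Bigr)+Lb\,w+O(w^N).
\end{equation}
We now use the following fact, which is proved in the next subsection.

\begin{lem}\label{coeff}
Let $G$ be a polynomial of degree at most $N$, and write $G\bigl((w-1)^3/w\bigr)=\sum_m c_mw^m$. If $c_0=0$ and $c_m=0$ for $2\le m\le N-1$, then
\[
G(0)=\frac{4N^2-1}{N}\,c_{-1}-\frac32(N-1)\,c_1 .
\]
\end{lem}

By \eqref{Gw} and $F(0)=0$, the hypotheses hold and $c_{-1}=F'(0)$. If $N\ge2$ then $c_1=Lb$, and if $N=1$ the value of $c_1$ does not matter. Together with \eqref{G0} this yields
\[
3(a+Nb)=\frac{L^2-1}{N}\,F'(0)-3N(N-1)b,
\qquad\text{that is,}\qquad
F'(0)=\frac{3N}{L^2-1}\,(a+N^2b).
\]
Comparing the coefficients of $a$ and $b$ with those in \eqref{F1} proves \eqref{averages}, and hence Theorem \ref{main}.

\subsection{Calculations with $G(z)$}

\begin{proof}[Proof of Lemma \ref{coeff}]
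Write $G(z)=\sum_{k=0}^Ng_kz^k$. By the binomial theorem,
\[
(-1)^mc_m=\sum_{k=0}^N g_k\binom{3k}{k+m}.
\]
As is customary with binomial determinants \cite{Kr}, we take out a factor independent of $m$ so as to leave polynomials in $k$. For integers $k\ge0$ and $-1\le m\le N-1$,
\[
\binom{3k}{k+m}=\frac{(3k)!}{(2k+1)!\,(k+N-1)!}\,P_m(k),\qquad
P_m(k)=\prod_{i=-1}^{m-1}(2k-i)\prod_{i=m+1}^{N-1}(k+i).
\]
Both sides vanish when $k+m<0$ or $m>2k$.

The $N+1$ polynomials $P_{-1},\dots,P_{N-1}$ have degree $N$. Moreover $P_m(l/2)=0$ for integers $-1\le l<m$, while $P_m(m/2)\ne0$. They therefore form a basis of the polynomials of degree at most $N$, and we can expand
\begin{equation}\label{R}
R(k):=\frac1N\prod_{i=1}^N(i-k)=\sum_{m=-1}^{N-1}\rho_mP_m(k).
\end{equation}
Since $R(0)=(N-1)!$ and $R(1)=\dots=R(N)=0$,
\begin{equation}\label{dual}
\sum_{m=-1}^{N-1}(-1)^m\rho_mc_m=\sum_{k=0}^Ng_k\,\frac{(3k)!\,R(k)}{(2k+1)!\,(k+N-1)!}=g_0=G(0).
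\end{equation}
By hypothesis, only $m=-1$ and, when $N\ge2$, $m=1$ contribute on the left.

To find these coefficients, evaluate \eqref{R} at $k=-\frac12$, at $k=0$ and, when $N\ge2$, at $k=\frac12$. Divide the first and third equations by $\frac12\cdot\frac32\cdots(N-\frac12)$ and the second by $(N-1)!$. This gives
\[
\frac{2N+1}{N}=-\frac{\rho_{-1}}{2N-1},\qquad 1=\rho_0,\qquad \frac1N=\rho_{-1}+4\rho_0+\frac83\,\rho_1 .
\]
Thus $\rho_{-1}=-(4N^2-1)/N$ and $\rho_1=\frac32(N-1)$, and \eqref{dual} is the assertion of the lemma.
\end{proof}

\section{Conclusion}

Both avalanche currents of the periodic RPM follow from the local identity \eqref{local} and a triangular system of three linear equations. Their common denominator $L^2-1$ comes from evaluating \eqref{R} at $k=-\frac12$.

The polynomial $F$ carries more information than we have used. The isotropic loop model corresponds to $x=1$, so its two loop densities are the coefficients of $a$ and $b$ in $F(1/4)/L$. For $L=4$, formulas \eqref{averages} and \eqref{F1} give $F(y)=\frac a5(2y+3y^2)+\frac b5(8y+2y^2)$. The resulting densities $11/320$ and $17/160$ agree with \cite{P21}, which is an independent check. Higher derivatives of \eqref{tau1} and \eqref{tau2} satisfy the same linear equations with other right-hand sides. This may give access to the second cumulants asked for in \cite{P19}, which we have not computed.

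\end{document}
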